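\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Surv}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}

\title{Universal almost sure limits for the minimal position in branching random walks, and for directed polymers on disordered trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the almost sure fluctuations of the minimal position $M_n$ around its median $m_n$ for every super-critical branching random walk with one finite exponential moment. Upon survival, the lower limit of $(M_n-m_n)/\log n$ is $-1/t^*$ and the upper limit of $(M_n-m_n)/\log\log n$ is $1/t^*$, where $t^*\in(0,\infty]$ is the critical parameter. Corresponding laws hold along every deterministic subsequence, and for the partition function of directed polymers at low temperature. This frees the almost sure theorem of Hu and Shi [\textit{Ann. Probab.} \textbf{37} (2009) 742--789] from its moment conditions and from the restriction to the boundary case. We also show that, in this generality, no second-order term exists.
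\end{abstract}

\section{Introduction}

\subsection{Branching random walk and its critical parameter}

A branching random walk on $\RR$ starts from one ancestor located at $0$. After one unit of time, every individual is replaced by a family of children, whose positions relative to their parent form an independent copy of a given point process. Families may be empty or countably infinite, and the displacements of siblings may depend on each other in any way. The generation and the position of an individual $u$ are denoted by $|u|$ and $V(u)$. Put
\[
M_n:=\inf_{|u|=n}V(u),\qquad \psi(t):=\log\EE\Big\{\sum_{|u|=1}e^{-tV(u)}\Big\},\qquad t\in\RR ,
\]
with $\inf\varnothing:=\infty$. Our only assumption is
\begin{equation}\label{hyp}
\psi(0)\in(0,\infty],\qquad \psi(t)<\infty\ \text{ for some } t>0 .
\end{equation}
By the first condition, the event $\Surv$ that no generation is empty has probability $1-q>0$. We write $\PP^*:=\PP\{\,\cdot\,|\,\Surv\}$. Assumption (\ref{hyp}) is that of the law of large numbers of Hammersley \cite{Ham}, Kingman \cite{Kin} and Biggins \cite{Big} (see also \cite[Theorem 1.3]{Shi}):
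\begin{equation}\label{LLN}
\frac{M_n}{n}\to-\gamma\quad \PP^*\text{-a.s.},\qquad\text{where }\gamma:=\inf_{t>0}\frac{\psi(t)}{t}\in\RR .
\end{equation}
The infimum defining $\gamma$ is attained at no more than one point (see Section \ref{s:marks}). We call this point the \emph{critical parameter} $t^*$. If the infimum is not attained, we set $t^*:=\infty$ and $1/t^*:=0$. The \emph{boundary case} of Biggins and Kyprianou \cite{BK} is the case $\psi(1)=\psi'(1)=0$, in which $\gamma=0$ and $t^*=1$.

\subsection{Fluctuations of the minimal position}

Let $N:=\sum_{|u|=1}1$. In the boundary case, and assuming that $\EE\{N^{1+\delta}\}<\infty$ and that $\psi$ is finite on $[-\delta,1+\delta]$ for some $\delta>0$, Hu and Shi \cite[Theorem 1.2]{HS} proved that $M_n/\log n\to\frac32$ in $\PP^*$-probability, whereas
\begin{equation}\label{HS}
\liminf_{n\to\infty}\frac{M_n}{\log n}=\frac12,\qquad \limsup_{n\to\infty}\frac{M_n}{\log n}=\frac32\qquad \PP^*\text{-a.s.}
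\end{equation}
Later work stays in the boundary case and mostly assumes that
\begin{equation}\label{LlogL}
\EE\Big\{\sum_{|u|=1}V(u)^2e^{-V(u)}\Big\}<\infty,\qquad \EE\{X\log_+^2X+\widetilde X\log_+\widetilde X\}<\infty,
\end{equation}
where $X:=\sum_{|u|=1}e^{-V(u)}$ and $\widetilde X:=\sum_{|u|=1}V(u)^+e^{-V(u)}$. Under (\ref{LlogL}), A\"id\'ekon \cite{Aid} proved that $M_n-\frac32\log n$ converges in law in the nonlattice case. A\"id\'ekon and Shi \cite{AS} sharpened the lower limit in (\ref{HS}). Hu \cite{Hu15} then showed that, for $f\uparrow\infty$, one has $M_n<\frac12\log n-f(n)$ infinitely often if and only if $\int^\infty t^{-1}e^{-f(t)}\,dt=\infty$. Upper limits are studied in Hu \cite{Hu16}; see Remark (iii) below. Liu and Zhang \cite{LZ} treat a class of walks whose associated one-dimensional random walk is attracted to a stable law.

These results depend on sharp estimates for the associated random walk, and their hypotheses serve to make such estimates available. The constants in (\ref{HS}) do depend on the hypotheses. Outside the boundary case, $M_n$ can be typically close to $(\alpha+1)\log n$ for any $\alpha>1$ (Barral, Hu and Madaule \cite{BHM}; see also \cite{CH}), or of order $\log\log n$ (Bramson \cite{Bra}).

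We show that only the centering is affected. Define the median
\[
m_n:=\inf\big\{x\in\RR:\ \PP^*\{M_n\le x\}\ge\tfrac12\big\}.
\]
In the statements, $1\le n_1<n_2<\cdots$ is an arbitrary deterministic sequence of integers. The main case is $n_r=r$.

\begin{theorem}\label{t:main}
Assume (\ref{hyp}). We have, $\PP^*$-almost surely,
\begin{align}
\liminf_{r\to\infty}\frac{M_{n_r}-m_{n_r}}{\log r}&=-\frac1{t^*},\label{liminf}\\
\limsup_{r\to\infty}\frac{M_{n_r}-m_{n_r}}{\log\log r}&=\frac1{t^*}.\label{limsup}
\end{align}
\end{theorem}

We can also count the generations in which the minimum is exceptionally low.

\begin{theorem}\label{t:count}
Assume (\ref{hyp}) and $t^*<\infty$. For any $0<\theta<1$ we have, $\PP^*$-almost surely,
\begin{equation}\label{count}
\#\Big\{r\le R:\ M_{n_r}-m_{n_r}\le-\frac{\theta}{t^*}\log r\Big\}=R^{1-\theta+o(1)},\qquad R\to\infty .
\end{equation}
The set of limit points of $(M_{n_r}-m_{n_r})/\log r$ is $\PP^*$-almost surely $[-1/t^*,0]$.
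\end{theorem}

In particular, whenever $M_n/\log n$ converges in $\PP^*$-probability to a constant $c$, its almost sure limit points fill the interval $[c-1/t^*,c]$. For $c=\frac32$ and $t^*=1$ this contains (\ref{HS}). For the walks of \cite{BHM} the interval is $[\alpha,\alpha+1]$.

One may ask whether (\ref{liminf}) and (\ref{limsup}) can be refined under (\ref{hyp}), for instance into integral tests, and whether (\ref{hyp}) is needed. The next theorem deals with both questions.

\begin{theorem}\label{t:sharp}
{\rm(i)} Let $(\eps_n)$ be any positive sequence tending to $0$. There is a branching random walk in the boundary case, with i.i.d.\ Gaussian displacements, $N\ge2$ and $\EE\{N\}=3$, for which almost surely each of the inequalities
\[
M_n-m_n\le-(1+\eps_n)\log n,\qquad M_n-m_n\ge(1+\eps_n)\log\log n
\]
holds for infinitely many $n$.

{\rm(ii)} Suppose that $1<\EE\{N\}<\infty$ and that $\psi(t)=\infty$ for all $t>0$. For every deterministic real sequence $(b_n)$, there is a sequence $(n_r)$ such that $\limsup_r|M_{n_r}-b_{n_r}|/\log r=\infty$ with positive $\PP^*$-probability.
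\end{theorem}

\begin{remark}
(i) The limits in Theorems \ref{t:main} and \ref{t:count} are those of a sequence of independent variables with tail $\exp(-e^{t^*y})$. No condition is placed on the size of the families, on the variance of the associated walk, or on lattice effects. The walk need not be reducible to the boundary case.

(ii) Under (\ref{LlogL}), the test of \cite{Hu15} is finer than (\ref{liminf}) for $n_r=r$. Taking $\eps_n=(\log n)^{-1/2}$ in Theorem \ref{t:sharp}(i) shows that this test, rewritten around the median, does not extend to (\ref{hyp}). The walk constructed there satisfies all the assumptions of \cite{HS} except $\EE\{N^{1+\delta}\}<\infty$.

(iii) Theorem 1.1 of \cite{Hu16} states that, under (\ref{LlogL}) and some further conditions, the upper limit of $(M_n-\frac32\log n)/\log\log\log n$ equals $1$. This is incompatible with (\ref{limsup}), according to which that upper limit is infinite. The order $\log\log\log n$ is the one that (\ref{limsup}) gives along $n_r=2^r$. The full sequence goes higher because a high value of $M_n$ can be produced within the last $o(\log n)$ generations (Section \ref{s:lower}), so that each dyadic block offers many attempts.

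(iv) We do not compute $m_n$, whose behaviour is not universal. Also, Theorem \ref{t:sharp}(ii) concerns a suitable subsequence. We do not know whether (\ref{liminf}) holds for $n_r=r$, with right-hand side $-\infty$, in that situation.
\end{remark}

\subsection{Directed polymers at low temperature}

In the polymer model of Derrida and Spohn \cite{DS}, $V(u)$ is the energy of the path from the root to $u$, and the partition function at inverse temperature $\beta$ is
\[
W_{n,\beta}:=\sum_{|u|=n}e^{-\beta V(u)} .
\]
For $\beta>1$, under the assumptions leading to (\ref{HS}), the upper and lower limits of $\log W_{n,\beta}/\log n$ are $-\beta/2$ and $-3\beta/2$ \cite[Theorem 1.4]{HS}. Madaule \cite{Mad} proved convergence in law of $n^{3\beta/2}W_{n,\beta}$. We extend the almost sure result to (\ref{hyp}), and we find the next order in the lower limit.

\begin{theorem}\label{t:polymer}
Assume (\ref{hyp}), and let $\beta>t^*$. We have, $\PP^*$-almost surely,
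\begin{align}
\limsup_{r\to\infty}\frac{\log W_{n_r,\beta}+\beta m_{n_r}}{\log r}&=\frac{\beta}{t^*},\label{Wsup}\\
\liminf_{r\to\infty}\frac{\log W_{n_r,\beta}+\beta m_{n_r}}{\log\log r}&=1-\frac{\beta}{t^*}.\label{Winf}
\end{align}
\end{theorem}

The constant in (\ref{Winf}) is not $-\beta/t^*$. When the minimum reaches its upper envelope, about $\log r$ particles lie near it, and they all contribute to the partition function.

Our method compares the laws of $M_n$ at different times, and never estimates them individually. The main step is to delete a block of generations from an ancestral line and to average over the location of the block. This step is in the spirit of the ratio limit theorem of Kingman and Orey \cite{KO} for Markov chains. It leads to a uniform bound for the left tail of $M_n-m_n$. Under additional assumptions, tightness and tail bounds of this kind are due to Dekking and Host \cite{DH}, McDiarmid \cite{McD}, Addario-Berry and Reed \cite{ABR}, and Bramson and Zeitouni \cite{BZ}. The use of embedded Galton--Watson processes goes back to \cite{Kin,Big}, and the use of many independent subtrees to amplify a probability is taken from \cite{McD,HS}. Decorrelation in time of the frontier of branching Brownian motion was established, by other means, by Arguin, Bovier and Kistler \cite{ABK}.

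Section \ref{s:marks} sets up the notation. Sections \ref{s:growth} and \ref{s:tail} contain the preliminary estimates. The theorems are then proved in the following order:
\begin{itemize}
\item Section \ref{s:upper}: upper bound in (\ref{limsup}).
\item Section \ref{s:count}: Theorem \ref{t:count} and (\ref{liminf}).
\item Section \ref{s:lower}: lower bound in (\ref{limsup}).
\item Section \ref{s:polymer}: Theorem \ref{t:polymer}.
\item Section \ref{s:sharp}: Theorem \ref{t:sharp}.
\end{itemize}
The letters $c$ and $C$ stand for positive finite constants which may change from line to line. We often use Chernoff's inequality: a binomial variable with mean $\lambda$ is at most $\lambda/2$ with probability at most $e^{-\lambda/8}$.

\section{Normalization and random marks}\label{s:marks}

We assume (\ref{hyp}) in Sections \ref{s:marks}--\ref{s:polymer}. Let $\F_n$ be the sigma-field generated by the first $n$ generations. Let $\mu_n$ be the intensity measure of $(V(u),|u|=n)$, so that $\int e^{-tx}\mu_n(dx)=e^{n\psi(t)}$. Each generation has finitely many particles in any half-line $(-\infty,x]$, so a nonempty generation has a leftmost particle. We write
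\[
G_n(x):=\PP\{M_n\le x\},\qquad p:=\frac{1-q}2,\qquad\text{so that } G_n(m_n)\ge p .
\]

Replacing $V(u)$ by $V(u)+\gamma|u|$ changes neither $M_n-m_n$ nor $\log W_{n,\beta}+\beta m_n$. We therefore assume $\gamma=0$. Then $\psi\ge0$ on $(0,\infty)$, and (\ref{LLN}) gives $m_n=o(n)$.

The function $\psi$ is convex and lower semicontinuous, and $\psi(t)/t\to\infty$ as $t\downarrow0$. If $\psi$ had two positive zeros, it would vanish between them. By the equality case of H\"older's inequality, $\mu_1$ would be carried by one point, so $\psi$ would be affine and $\psi(0)=0$, which is excluded. If $\psi$ has no positive zero, then $\psi(t)/t\to0$ along a sequence $t\to\infty$, which forces $\mu_1((-\infty,0))=0$. After multiplying the positions by $t^*$ when $t^*<\infty$, we are in one of two cases:
\begin{itemize}
\item[(A)] $t^*=1$, $\psi(1)=0$, and $\psi(t)\in(0,\infty]$ for every real $t\ne1$ (for $t<0$ this follows from convexity);
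\item[(B)] $t^*=\infty$, $\psi(t)\in(0,\infty]$ for every $t>0$, and all displacements are nonnegative.
\end{itemize}

In case (A), let $(S_n)$ be the random walk with $S_0=0$ and step distribution $e^{-x}\mu_1(dx)$. If $u_i$ denotes the ancestor of $u$ in generation $i$, the many-to-one formula (see \cite[Theorem 1.1]{Shi}) states that, for measurable $F\ge0$,
\begin{equation}\label{mto}
\EE\Big\{\sum_{|u|=n}F(V(u_1),\dots,V(u_n))\Big\}=\EE\big\{e^{S_n}F(S_1,\dots,S_n)\big\}.
\end{equation}
In particular, $G_n(x)\le\mu_n((-\infty,x])\le e^x$ in case (A).

For a measurable function $f:\RR\to[0,1]$, set
\[
T_nf(x):=1-\EE\Big\{\prod_{|u|=n}\big[1-f(x-V(u))\big]\Big\}.
\]
If each $u$ of generation $n$ is marked independently with probability $f(x-V(u))$, then $T_nf(x)$ is the probability that at least one particle is marked. The operators $T_n$ preserve order, commute with translations, and map nondecreasing functions to nondecreasing functions. The branching property gives $T_{n+j}=T_nT_j$. Finally, $G_n=T_n\mathbf 1_{[0,\infty)}$.

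\begin{lemma}\label{l:T}
Let $f,g_1,g_2,\ldots$ be measurable functions from $\RR$ to $[0,1]$.

{\rm(i)} If $f\le\sum_i\lambda_ig_i$ with all $\lambda_i\ge1$, then $T_nf\le\sum_i\lambda_iT_ng_i$.

{\rm(ii)} If $f$ is nondecreasing, then $T_jf(x)\ge G_j(y)f(x-y)$ for all $x,y\in\RR$.
\end{lemma}

\begin{proof}
Put $f_i:=\min\{1,\lambda_ig_i\}$, so that $f\le\sum_if_i$. Produce the marks from independent uniform variables, and cover $[0,f)$ by consecutive intervals of lengths $f_i$. A union bound gives $T_nf\le\sum_iT_nf_i$. Now retain each $f_i$-mark independently with probability $1/\lambda_i$. If there is a mark, then a mark remains with probability at least $1/\lambda_i$. Hence $T_ng_i\ge T_n(f_i/\lambda_i)\ge T_nf_i/\lambda_i$, which proves (i). For (ii), consider only the mark of a leftmost particle.
\end{proof}

\section{Preliminary: growth and descent}\label{s:growth}

The two lemmas of this section say that, at the exponential scale, a displacement $y$ to the right can be exchanged for a factor $e^{t^*y}$ in the number of particles, and conversely. Fix $b\ge0$ with $\pi_0:=G_1(b)>0$. By Lemma \ref{l:T}(ii),
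\begin{equation}\label{fill}
G_i(kb)\ge\pi_0^k,\qquad 0\le i\le k .
\end{equation}

\begin{lemma}\label{l:growth}
For any $0<s<t^*$, there exists $a>0$ such that, $\PP^*$-almost surely, the event
\[
H_j:=\big\{\#\{u:\ |u|=j,\ V(u)\le aj\}\ge e^{saj}\big\}
\]
occurs for all large $j$. Consequently, for all large $j$, all $n\ge0$ and all $x\in\RR$,
\begin{equation}\label{growth}
G_{n+j}(x+aj)\ge\frac p2\min\{1,\,e^{saj}G_n(x)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s<s'<t<t^*$. We claim that $\mu_k((-\infty,d])>e^{s'd}$ for some $k\ge1$ and $d>0$. Suppose not. Then, for every $k$,
\[
\int_{(0,\infty)}e^{-tx}\mu_k(dx)\le\int_0^\infty te^{-ty}e^{s'y}\,dy=\frac t{t-s'} .
\]
The integral over $(-\infty,0]$ is at most $1$. In case (A) this holds because $e^{-tx}\le e^{-x}$ there. In case (B) the integral equals $\mu_k(\{0\})$, and we let $d\downarrow0$ in the supposed bound. Thus $e^{k\psi(t)}$ is bounded in $k$, contradicting $\psi(t)>0$.

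Observe the process every $k$ generations, keeping only the descendants whose displacement over these $k$ generations is at most $d$, and at most $L$ of them for each individual. For large $L$ this is a Galton--Watson process with bounded offspring and mean greater than $e^{s'd}$. With positive probability, therefore, for all large $\ell$ at least $e^{s'd\ell}$ particles of generation $k\ell$ lie in $(-\infty,d\ell]$. We fill in the intermediate generations by means of (\ref{fill}), Chernoff's inequality and the Borel--Cantelli lemma. It follows that the event
\[
H:=\Big\{\exists\,C<\infty:\ \#\{u:\ |u|=j,\ V(u)\le \tfrac dk j+C\}\ge C^{-1}e^{s'dj/k}\text{ for all large } j\Big\}
\]
has positive probability.

If $H$ occurs for the subtree of one child of the root, then it occurs for the whole tree. So $z:=\PP(H^c)<1$ satisfies $z\le\EE\{z^N\}$, which implies $z\le q$. As $H\subset\Surv$, we get $\PP^*(H)=1$. The first assertion follows for any $a>d/k$ such that $sa<s'd/k$.

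For large $j$ we have $\PP(H_j)\ge p$. Conditioning on $\F_j$ and using $1-e^{-y}\ge\frac12\min\{1,y\}$ gives (\ref{growth}).
\end{proof}

\begin{lemma}\label{l:descent}
In case {\rm(A)}, for any $s>1$, there exists $a>0$ such that $G_j(-aj)\ge e^{-saj}$ for all large $j$.
\end{lemma}

\begin{proof}
Let $1<t<s'<s$. If $\mu_k((-\infty,-d])\le e^{-s'd}$ for all $k\ge1$ and $d>0$, then
\[
e^{k\psi(t)}\le\int_{[0,\infty)}e^{-x}\mu_k(dx)+\mu_k((-\infty,0))+\int_0^\infty te^{ty}e^{-s'y}\,dy\le2+\frac t{s'-t},
\]
contradicting $\psi(t)>0$. So $e^{-s'd}<\mu_k((-\infty,-d])\le e^{-d}$ for some $k$ and $d$.

Keep, as before, a bounded number of descendants with displacement at most $-d$ over $k$ generations. This produces a Galton--Watson process $(Z_\ell)$ with bounded offspring and mean $\lambda\in(e^{-s'd},1)$. Since $\EE\{Z_\ell^2\}\le C\lambda^\ell$, the Cauchy--Schwarz inequality gives $G_{k\ell}(-d\ell)\ge\PP\{Z_\ell>0\}\ge c\lambda^\ell$. By (\ref{fill}) and Lemma \ref{l:T}(ii), $G_{k\ell+i}(-d\ell+kb)\ge c\,e^{-s'd\ell}$ for $0\le i<k$. Any $a<d/k$ with $sa>s'd/k$ now has the required property.
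\end{proof}

\section{Preliminary: small values of $M_n$}\label{s:tail}

Here is the estimate on which the paper rests.

\begin{proposition}\label{p:tail}
For any $0<s<t^*$, there exists $C<\infty$ such that
\begin{equation}\label{tail}
G_n(m_n-y)\le Ce^{-sy},\qquad n\ge0,\ y\in\RR .
\end{equation}
Moreover, $\Delta_j:=\sup_{n\ge0}|m_{n+j}-m_n|$ is finite for every $j$, and
\begin{equation}\label{regular}
\Delta_j=o(j),\qquad j\to\infty .
\end{equation}
\end{proposition}

Inequality (\ref{growth}) bounds a later generation from below in terms of an earlier one. To prove the proposition we need a bound in the opposite direction. Let $\chi:=1$ in case (A) and $\chi:=0$ in case (B).

\begin{lemma}\label{l:delete}
Let $\eps>0$. For every sufficiently large $j$, there exists $c=c(\eps,j)>0$ such that
\begin{equation}\label{delete}
G_{n+j}(x)\le2e^{2\eps j}\,G_n(x+\eps j)+\chi\,e^{x-cn},\qquad n\ge1,\ x\in\RR .
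\end{equation}
\end{lemma}

\begin{proof}
In case (B), $M_n$ is nondecreasing and there is nothing to prove.

In case (A), $\log\EE\{e^{\lambda S_1}\}=\psi(1-\lambda)\ge0$ for all real $\lambda$, so the Cram\'er rate function of $S$ vanishes at $0$. The lower bound in Cram\'er's theorem on $\RR$ holds without any integrability assumption \cite[Theorem 2.2.3]{DZ}. Therefore, for all large $j$,
\[
\varrho:=\PP\{|S_j|<\eps j\}\ge e^{-\eps j}.
\]
Fix such a $j$, and let $L:=\lfloor n/j\rfloor+1$. For $|u|=n+j$ and $0\le i<L$, say that the $i$th block of $u$ is \emph{flat} if $|V(u_{(i+1)j})-V(u_{ij})|<\eps j$. Let $A_i$ be the event that some $u$, with $|u|=n+j$ and $V(u)\le x$, has a flat $i$th block.

Conditioning on $\F_{ij}$ gives $\PP(A_i)=T_{ij}f(x)$. Here $f(z)$ is the probability that some particle of generation $j$ lies in $(-\eps j,\eps j)$ and has, $n-ij$ generations later, a descendant in $(-\infty,z]$. By a union bound,
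\[
f(z)\le\mu_j((-\eps j,\eps j))\,G_{n-ij}(z+\eps j)\le e^{\eps j}G_{n-ij}(z+\eps j).
\]
Lemma \ref{l:T}(i) and the identity $T_{ij}G_{n-ij}=G_n$ yield
\[
\PP(A_i)\le e^{\eps j}G_n(x+\eps j),\qquad 0\le i<L .
\]
If some $u$ with $|u|=n+j$ and $V(u)\le x$ has at least $\varrho L/2$ flat blocks, then at least $\varrho L/2$ of the events $A_i$ occur. By Markov's inequality, this has probability at most $(2/\varrho)e^{\eps j}G_n(x+\eps j)$.

It remains to consider particles $u$ with $V(u)\le x$ and fewer than $\varrho L/2$ flat blocks. The number of flat blocks of $S$ is binomial with parameters $L$ and $\varrho$. By (\ref{mto}) and Chernoff's inequality, the expected number of such particles is at most $e^{x-\varrho L/8}$. This proves (\ref{delete}) with $c:=\varrho/(8j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tail}]
\textit{Step 1. A fixed positive probability is reached only near the median.} We show that, for any $\eta>0$, there exists $K<\infty$ such that
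\begin{equation}\label{step1}
G_n(m_n-K)<\eta\qquad\text{for all large } n .
\end{equation}
Fix $s_0\in(0,t^*)$. Take $a$ and $H_j$ from Lemma \ref{l:growth} applied to $s_0$, and let $\eps:=s_0a/4$. Choose $j$ so large that Lemma \ref{l:delete} applies and that
\[
\PP^*(H_j^c)+\frac1{1-q}\exp\Big(-\frac\eta4e^{s_0aj/2}\Big)<\frac12 .
\]
Suppose that $x\le m_n$ and $G_n(x)\ge\eta$. Since $m_n=o(n)$, Lemma \ref{l:delete} gives $G_{n-j}(x+\eps j)\ge\frac\eta4e^{-2\eps j}$ as soon as $n$ is large enough, uniformly in such $x$. Conditioning on $\F_j$, we obtain
\[
\PP\{H_j,\ M_n>x+(a+\eps)j\}\le\exp\Big(-\frac\eta4e^{(s_0a-2\eps)j}\Big).
\]
Hence $\PP^*\{M_n>x+(a+\eps)j\}<\frac12$, so that $m_n\le x+(a+\eps)j$. This proves (\ref{step1}) with $K:=(a+\eps)j+1$.

\smallskip
\textit{Step 2. Proof of (\ref{tail}).} Let $s<s'<t^*$, and take $a$ from Lemma \ref{l:growth} applied to $s'$. Choose $\eps>0$ with $s'a-2\eps>s(a+\eps)$. For large $j$, put $D:=(a+\eps)j$ and $\eta:=\frac p4e^{-2\eps j}$. We fix $j$ so large that (\ref{growth}) and (\ref{delete}) hold and that $\eta e^{s'aj}\ge e^{sD}$. Then
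\[
\frac p2\min\{1,e^{s'aj}G_n(x-D)\}\le G_{n+j}(x-\eps j)\le2e^{2\eps j}\big[G_n(x)+\chi e^{x-cn}\big],
\]
and therefore
\begin{equation}\label{steep}
\min\{\eta,\ e^{sD}G_n(x-D)\}\le G_n(x)+\chi e^{x-cn},\qquad n\ge1,\ x\in\RR .
\end{equation}
By Step 1 and $m_n=o(n)$, there is $K$ such that, for all large $n$, the point $x_n:=m_n-K$ satisfies $G_n(x_n)<\eta/2$ and $e^{x_n-cn}<\eta/2$. For $x\le x_n$, the right-hand side of (\ref{steep}) is thus less than $\eta$, and the minimum must be its second term. The numbers $g_i:=e^{siD}G_n(x_n-iD)$ consequently satisfy
\[
g_0\le1,\qquad g_{i+1}\le g_i+\chi e^{-(1-s)iD},\qquad i\ge0 .
\]
Since $s<1$ when $\chi=1$, they are bounded uniformly in $i$ and $n$. As $G_n$ is monotone and at most $1$, this gives (\ref{tail}) for large $n$. For the finitely many other values of $n$, use $G_n(x)\le e^x$ in case (A), and $G_n(x)=0$ for $x<0$ in case (B).

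\smallskip
\textit{Step 3. Proof of (\ref{regular}).} We use (\ref{tail}) with a fixed $s$. Let $\eps>0$ and let $j$ be large. By (\ref{LLN}), $G_j(\eps j)\ge p$, so Lemma \ref{l:T}(ii) gives $G_{n+j}(m_n+\eps j)\ge p^2$. On the other hand, (\ref{delete}) at $x=m_{n+j}$ gives $G_n(m_{n+j}+\eps j)\ge\frac p4e^{-2\eps j}$ for large $n$. Comparing both bounds with (\ref{tail}), we find
\[
-\eps j-\frac{2\eps j}s-C\le m_{n+j}-m_n\le\eps j+C\qquad\text{for large } n,
\]
where $C$ depends neither on $\eps$ nor on $j$. Hence, for each $\eps'>0$ and each large $j$, there is $n_0$ such that $|m_{n+j}-m_n|\le\eps'j$ for $n\ge n_0$. Applying this to $j$ and $j+1$ shows that $\Delta_1<\infty$. Cutting an interval of length $J$ into blocks of length $j$, we get $\Delta_J\le\eps'J+(n_0+j)\Delta_1$. This proves (\ref{regular}).
\end{proof}

\section{Proof of Theorem \ref{t:main}: upper bound in (\ref{limsup})}\label{s:upper}

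From now on, $Y_r:=M_{n_r}-m_{n_r}$. Let $0<s<t^*$, and take $a$ and $H_j$ from Lemma \ref{l:growth}. Let $n\ge j$. Each particle of generation $j$ has, independently and with probability at least $p$, a descendant in generation $n$ whose relative displacement is at most $m_{n-j}\le m_n+\Delta_j$. By Chernoff's inequality,
\begin{equation}\label{many}
\PP\Big\{H_j,\ \#\{u:\ |u|=n,\ V(u)\le m_n+aj+\Delta_j\}\le\frac p2e^{saj}\Big\}\le\exp\Big(-\frac p8e^{saj}\Big).
\end{equation}

We apply this with $n=n_r$ and $j=j_r$, the smallest integer such that $pe^{saj_r}\ge16\log r$. For large $r$ we have $j_r\le r\le n_r$, and the right-hand side is at most $r^{-2}$. By (\ref{regular}), $aj_r+\Delta_{j_r}\sim\frac1s\log\log r$. The Borel--Cantelli lemma and Lemma \ref{l:growth} show that, $\PP^*$-almost surely for all large $r$,
\begin{equation}\label{crowd}
\#\Big\{u:\ |u|=n_r,\ V(u)\le m_{n_r}+\Big(\frac1s+o(1)\Big)\log\log r\Big\}\ge\log r .
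\end{equation}
Letting $s\uparrow t^*$, we obtain
\begin{equation}\label{upper}
\limsup_{r\to\infty}\frac{Y_r}{\log\log r}\le\frac1{t^*}\qquad\PP^*\text{-a.s.}
\end{equation}

\section{Proof of Theorem \ref{t:count} and of (\ref{liminf})}\label{s:count}

By (\ref{tail}), for $\theta>0$ and $0<s<t^*$,
\begin{equation}\label{BC1}
\PP\{Y_r\le-\theta\log r\}\le Cr^{-s\theta}.
\end{equation}
The Borel--Cantelli lemma gives $\liminf_rY_r/\log r\ge-1/t^*$ almost surely. In case (B), this and (\ref{upper}) prove (\ref{liminf}). For the rest of the section we are in case (A). Let $0<\theta<1$, and let $\mathscr N_\theta(R)$ be the left-hand side of (\ref{count}). Since $\mathscr N_\theta$ is nondecreasing, it suffices to prove (\ref{count}) along $R=2^k$.

\begin{proof}[Proof of (\ref{count}): the upper bound]
By (\ref{BC1}), $\EE\{\mathscr N_\theta(R)\}\le CR^{1-s\theta}$ for any $s<1$. Markov's inequality and the Borel--Cantelli lemma give $\mathscr N_\theta(R)\le R^{1-\theta+o(1)}$ almost surely.
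\end{proof}

\begin{proof}[Proof of (\ref{count}): the lower bound]
Let $\theta'>\theta$ and $s>1$ satisfy $s\theta'<1$, and take $a$ from Lemma \ref{l:descent}. For $R=2^k$ large, put $j:=\lfloor\theta'a^{-1}\log R\rfloor$. Let $I_R$ be the set of multiples of $j$ in $(R/2,R]$. It has at least $R/(4j)$ elements, and the time intervals $(n_r-j,n_r]$, $r\in I_R$, are disjoint.

We first control the minimum at the start of these intervals. Apply (\ref{many}), with its own fixed parameters, at the times $n_r-j$, $r\in I_R$, using $\lfloor(\log R)^{1/2}\rfloor$ initial generations. The sum of the resulting bounds over $r\in I_R$ and over $k$ is finite. Hence, $\PP^*$-almost surely,
\begin{equation}\label{start}
M_{n_r-j}\le m_{n_r-j}+o(\log R),\qquad\text{uniformly in } r\in I_R .
\end{equation}

For $r\in I_R$, select a leftmost particle of generation $n_r-j$ in an $\F_{n_r-j}$-measurable way. Let $\xi_r$ be the indicator that it has a descendant in generation $n_r$ with relative displacement at most $-aj$. If generation $n_r-j$ is empty, let $\xi_r$ be an auxiliary Bernoulli variable with parameter $G_j(-aj)$. Under $\PP$, the variables $\xi_r$, $r\in I_R$, are independent Bernoulli variables with parameter $G_j(-aj)\ge R^{-s\theta'}$. By Chernoff's inequality and the Borel--Cantelli lemma, almost surely for large $k$, at least $R^{1-s\theta'}/(8j)$ of them equal $1$. For these indices, (\ref{start}) and (\ref{regular}) give, on $\Surv$,
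\[
Y_r\le-aj+\Delta_j+o(\log R)\le-\theta\log r .
\]
Thus $\mathscr N_\theta(R)\ge R^{1-s\theta'}/(8j)$. We conclude by letting $s\downarrow1$ and $\theta'\downarrow\theta$.
\end{proof}

Almost surely under $\PP^*$, (\ref{count}) holds for all rational $\theta\in(0,1)$. For rationals $\theta<\theta_1$ in $(0,1)$, we then have $\mathscr N_\theta(R)-\mathscr N_{\theta_1}(R)\to\infty$, so $Y_r/\log r$ has a limit point in $[-\theta_1,-\theta]$. The set of limit points is closed, and therefore contains $[-1,0]$. It is contained in $[-1,0]$ by (\ref{BC1}) and (\ref{upper}). This completes the proof of Theorem \ref{t:count} and of (\ref{liminf}).

\section{Proof of Theorem \ref{t:main}: lower bound in (\ref{limsup})}\label{s:lower}

In case (B), (\ref{tail}) gives $\PP\{Y_r\le-\eps\log\log r\}\to0$ for each $\eps>0$. By Fatou's lemma, $\limsup_rY_r/\log\log r\ge0$ almost surely, as required.

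We turn to case (A). With Theorem \ref{t:polymer} in mind, we work with any nondecreasing function $f:\RR\to[0,1]$ such that
\begin{equation}\label{fcond}
\lim_{y\to\infty}\sup_{n\ge0}T_nf(m_n-y)=0,
\end{equation}
and we set
\[
X_n(x):=\prod_{|u|=n}\big[1-f(x-V(u))\big].
\]
By (\ref{tail}), we may take $f=\mathbf 1_{[0,\infty)}$, in which case $X_n(x)=\mathbf 1_{\{M_n>x\}}$. The next lemma says that, given a typical past, the last few generations can push the minimum upwards at the cost that a Poisson approximation would predict.

\begin{lemma}\label{l:void}
Assume {\rm(A)} and (\ref{fcond}). Let $s>1$ and $\delta>0$, and take $a$ from Lemma \ref{l:descent}. There exists $K<\infty$ with the following property. For all large $j$, with $L:=\lceil e^{saj}\rceil$, and for all $n\ge jL$, there is a deterministic integer $i\in[n-jL,n]$ such that, with probability at least $1-6\delta$,
\[
\PP\big\{X_n(m_{n+j}-K+aj)\ge e^{-3L}\,\big|\,\F_i\big\}\ge e^{-3L}.
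\]
\end{lemma}

\begin{proof}
By (\ref{fcond}), we can choose $K$, independent of $n$ and $j$, such that $x:=m_{n+j}-K$ satisfies $T_{n+j}f(x)\le\delta$. Consider the martingale
\[
Q_i:=1-\EE\{X_{n+j}(x)\,|\,\F_i\}=1-\prod_{|v|=i}\big[1-T_{n+j-i}f(x-V(v))\big],\qquad0\le i\le n .
\]
It takes values in $[0,1]$ and has mean at most $\delta$. For $|v|=i\le n$, put $h(v):=T_{n-i}f(x+aj-V(v))$, so that
\begin{equation}\label{prod}
\EE\{X_n(x+aj)\,|\,\F_i\}=\prod_{|v|=i}[1-h(v)].
\end{equation}
We control first the sum, and then the maximum, of the numbers $h(v)$.

Lemmas \ref{l:T}(ii) and \ref{l:descent} give $T_{n+j-i}f(x-V(v))\ge h(v)/L$. Hence $Q_i\ge1-\exp(-\sum_{|v|=i}h(v)/L)$, and Markov's inequality yields
\begin{equation}\label{sum}
\PP\Big\{\sum_{|v|=i}h(v)>L\Big\}\le\frac\delta{1-e^{-1}}\le2\delta,\qquad0\le i\le n .
\end{equation}

Let $B_i$ be the event that $h(v)>\frac12$ for some $v$ with $|v|=i$. Let $\tau:=\inf\{i\le n:\ Q_i>\frac12\}$. By Doob's inequality, $\PP\{\tau<\infty\}\le2\delta$. Suppose that $i\le n-j$, and on $B_i$ choose such a $v$ in an $\F_i$-measurable way. With conditional probability at least $1/L$, it has a descendant $w$ with $|w|=i+j$ and $V(w)\le V(v)-aj$. In that event
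\[
Q_{i+j}\ge T_{n-i}f(x-V(w))\ge h(v)>\tfrac12 .
\]
It follows that
\[
\PP\{i<\tau\le i+j\}\ge\frac{\PP\{B_i,\ \tau>i\}}L\ge\frac{\PP(B_i)-2\delta}L .
\]
We sum this over the $L$ values $i=n-j,\,n-2j,\dots,\,n-Lj$. The events on the left are disjoint, so their probabilities add up to at most $2\delta$. Hence $\PP(B_i)\le4\delta$ for at least one of these values of $i$, which we now fix.

Outside $B_i$ and the event in (\ref{sum}), the product in (\ref{prod}) is at least $e^{-2L}$, since $1-h\ge e^{-2h}$ for $0\le h\le\frac12$. As $0\le X_n\le1$, the conditional probability in the statement is then at least $e^{-2L}-e^{-3L}\ge e^{-3L}$.
\end{proof}

Let $0<\theta<1$ and $s>1$ satisfy $s\theta<1$, and let $\delta>0$. For large $k$, put $r:=k^2$ and apply Lemma \ref{l:void} with $n=n_r$ and $j=j_k:=\lfloor\theta a^{-1}\log\log r\rfloor$. Denote the corresponding values of $L$ and $i$ by $L_k$ and $i_k$, and put $x_k:=m_{n_r+j_k}-K+aj_k$. By (\ref{regular}),
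\begin{equation}\label{xk}
x_k=m_{n_r}+(\theta+o(1))\log\log r,\qquad L_k\le(\log r)^{s\theta}+1 .
\end{equation}
In particular $j_kL_k=o(\log k)$. Since $n_{k^2}-n_{(k-1)^2}\ge2k-1$, the lemma is indeed applicable, and $n_{(k-1)^2}\le i_k\le n_{k^2}$ for large $k$. The event
\[
A_k:=\{X_{n_{k^2}}(x_k)\ge e^{-3L_k}\}
\]
is thus $\F_{i_{k+1}}$-measurable. For large $k$, with probability at least $1-6\delta$, we have $\PP\{A_k\,|\,\F_{i_k}\}\ge e^{-3L_k}\ge k^{-1/2}$.

For each large $\ell$, Markov's inequality shows that, with probability at least $1-12\delta$, this bound holds for at least half of the integers $k\in(\ell,2\ell]$. By Fatou's lemma, $\sum_k\PP\{A_k\,|\,\F_{i_k}\}=\infty$ with probability at least $1-12\delta$. L\'evy's conditional Borel--Cantelli lemma now gives
\begin{equation}\label{io}
\PP\{A_k\text{ infinitely often}\}\ge1-12\delta .
\end{equation}

Take $f=\mathbf 1_{[0,\infty)}$. Then $A_k=\{M_{n_{k^2}}>x_k\}$, so by (\ref{xk}) we have $\limsup_rY_r/\log\log r\ge\theta$ with probability at least $1-12\delta$. Letting $\delta\downarrow0$ and $\theta\uparrow1$ completes the proof of Theorem \ref{t:main}.

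\section{Proof of Theorem \ref{t:polymer}}\label{s:polymer}

We are in case (A), with $\beta>1$. Let $f(z):=1-\exp(-e^{\beta z})$, for which $X_n(x)=\exp(-e^{\beta x}W_{n,\beta})$.

\begin{lemma}\label{l:beta}
For any $0<s<1$, there exists $C<\infty$ such that $T_nf(m_n-y)\le Ce^{-sy}$ for all $n\ge0$ and $y\in\RR$.
\end{lemma}

\begin{proof}
Choose $\kappa\in(1/\beta,1)$. By Lemma \ref{l:descent}, there are $a>0$ and $j_0$ such that $G_j(-aj)\ge e^{-\beta\kappa aj}$ for $j\ge j_0$. We claim that, for some $C\ge1$,
\[
f(z)\le C\sum_{j\ge j_0}G_j\big(z-(1-\kappa)aj\big),\qquad z\in\RR .
\]
Indeed, let $j\ge j_0$ be the smallest integer with $z\ge-\kappa aj$. The $j$th term of the sum is at least $e^{-\beta\kappa aj}$. If $j=j_0$, we use $f\le1$. Otherwise $f(z)\le e^{\beta z}\le e^{-\beta\kappa a(j-1)}$. This proves the claim.

By Lemma \ref{l:T}(i) and (\ref{tail}),
\[
T_nf(m_n-y)\le C\sum_{j\ge j_0}G_{n+j}\big(m_n-y-(1-\kappa)aj\big)\le Ce^{-sy}\sum_{j\ge j_0}e^{s\Delta_j-s(1-\kappa)aj}.
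\]
The series converges by (\ref{regular}).
\end{proof}

\begin{proof}[Proof of (\ref{Wsup})]
We have $T_nf(x)\ge(1-e^{-1})\PP\{W_{n,\beta}\ge e^{-\beta x}\}$. Lemma \ref{l:beta} therefore gives $\PP\{\log W_{n,\beta}+\beta m_n\ge\beta y\}\le Ce^{-sy}$ for any $s<1$. The upper bound follows from the Borel--Cantelli lemma. The lower bound follows from $W_{n,\beta}\ge e^{-\beta M_n}$ and (\ref{liminf}).
\end{proof}

\begin{proof}[Proof of (\ref{Winf})]
By (\ref{crowd}), for any $s<1$, $\PP^*$-almost surely,
\[
\log W_{n_r,\beta}+\beta m_{n_r}\ge\Big(1-\frac\beta s+o(1)\Big)\log\log r ,
\]
which gives the lower bound.

For the upper bound, Lemma \ref{l:beta} shows that $f$ satisfies (\ref{fcond}), so (\ref{io}) applies. On $A_k$, with $r=k^2$, we have $W_{n_r,\beta}\le3L_ke^{-\beta x_k}$. By (\ref{xk}), the lower limit in (\ref{Winf}) is at most $s\theta-\beta\theta$ with probability at least $1-12\delta$, where $s>1$ and $\theta$ are now as in Section \ref{s:lower}. Let $\delta\downarrow0$, $s\downarrow1$ and $\theta\uparrow1$.
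\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

In this section the walks are no longer normalized.

\begin{proof}[Proof of part {\rm(i)}]
The idea is to use families so large and so rare that, for very long periods, the process behaves as if its critical parameter were smaller than it is.

Let the displacements be independent standard Gaussian variables, independent of the tree. Given integers $1\le K_1\le K_2\le\cdots$, to be chosen below, let $\zeta_l$ be independent Bernoulli variables with parameters $2^{-l}/K_l$, and put
\[
N:=2+\sum_{l\ge1}K_l\zeta_l,\qquad N^{(i)}:=2+\sum_{l\le i}K_l\zeta_l .
\]
The walk with offspring number $N$ has $\psi(t)=\log3+t^2/2$ and $t^*=(2\log3)^{1/2}$. The walk with offspring number $N^{(i)}$, whose quantities carry a superscript $(i)$, has critical parameter $t_i=[2\log(3-2^{-i})]^{1/2}<t^*$. Under the natural coupling, the first $n$ generations of the two walks differ with probability at most
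\[
\sum_{k<n}3^k\,\PP\{N\ne N^{(i)}\}\le\frac{3^n}{K_{i+1}} .
\]

Take $K_1:=1$, and suppose that $K_1,\dots,K_i$ have been chosen. Apply Theorem \ref{t:main} to the $i$th walk. Since $1/t_i>1/t^*$, there is a finite set of integers $J_i\subset[i+2,\infty)$ such that, with probability at least $1-2^{-i}$, some $n,n'\in J_i$ satisfy
\[
M^{(i)}_n-m^{(i)}_n\le-\frac{1+\eps_n}{t^*}\log n-1,\qquad M^{(i)}_{n'}-m^{(i)}_{n'}\ge\frac{1+\eps_{n'}}{t^*}\log\log n'+1 .
\]
The law of $M_n^{(i)}$ has full support. So there is $\delta_i\in(0,2^{-i})$ such that, for all $n\in J_i$,
\[
\PP\{M_n^{(i)}\le m_n^{(i)}-1\}<\tfrac12-\delta_i,\qquad\PP\{M_n^{(i)}\le m_n^{(i)}+1\}>\tfrac12+\delta_i .
\]
Choose $K_{i+1}\ge\max\{K_i,\,3^{\max J_i}/\delta_i\}$.

Whatever the later choices, $M_n=M_n^{(i)}$ for all $n\in J_i$ with probability at least $1-\delta_i$. Consequently $|m_n-m_n^{(i)}|\le1$ on $J_i$. By the Borel--Cantelli lemma, almost surely for all large $i$, there are $n,n'\in J_i$ with
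\[
t^*(M_n-m_n)\le-(1+\eps_n)\log n,\qquad t^*(M_{n'}-m_{n'})\ge(1+\eps_{n'})\log\log n' .
\]
The walk $t^*(V(u)+\gamma|u|)$ is in the boundary case and has the required properties.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
It suffices to show that $(M_n-b_n)$ is not tight under $\PP^*$. Indeed, there are then $\delta>0$ and $n_1<n_2<\cdots$ with $\PP^*\{|M_{n_r}-b_{n_r}|>r\}\ge\delta$, and Fatou's lemma gives the conclusion.

Suppose that the sequence is tight, and recall that $p=(1-q)/2$. Choose $A$ with $\PP\{M_1<-A\}<p/2$. The probability of surviving for $n$ generations but not forever tends to $0$. We can therefore find $K$ such that, for large $n$, $G_n(b_n-K)\le p/(2\EE\{N\})$ and $G_n(b_n+K)\ge p$. Decomposing according to the first generation, we get
\[
G_{n+1}(b_n-K-A)\le\PP\{M_1<-A\}+\EE\{N\}\,G_n(b_n-K)<p\le G_{n+1}(b_{n+1}+K).
\]
Hence $b_{n+1}\ge b_n-2K-A$, and $\liminf_nb_n/n>-\infty$. This contradicts tightness once we show that $M_n/n\to-\infty$, $\PP^*$-almost surely.

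Fix $B>0$. Replace every displacement $\xi$ by $\max\{\xi,-L\}$, where $L>0$. This leaves the tree unchanged, can only increase $M_n$, and produces a walk satisfying (\ref{hyp}). Let $\psi_L$ be its generating function, and let $\mu_1$ still refer to the original walk. Choose $a\ge0$ with $\mu_1((-\infty,a])>1$. Since $\psi_L(t)\ge\log\mu_1((-\infty,a])-at$, there is $t_0>0$, independent of $L$, such that $\psi_L(t)/t\ge B$ for $0<t\le t_0$.

As $\psi(t_0/4)=\infty$ and $\EE\{N\}<\infty$, there exists $L\ge2B$ with $\mu_1((-\infty,-L])\ge e^{-t_0L/2}$. For this $L$ and for $t\ge t_0$, we have $\psi_L(t)\ge Lt-t_0L/2\ge Bt$. By (\ref{LLN}) for the modified walk, $\limsup_nM_n/n\le-B$, $\PP^*$-almost surely. Since $B$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
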